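\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[text={144mm,220mm},centering]{geometry}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.3\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
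\newcommand{\tors}{\operatorname{tors}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\SI}{\operatorname{SI}}

\begin{document}
\title{Typically Bounding Torsion by Counting Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Milosevic and Pollack proved that torsion is typically bounded on CM abelian varieties of any fixed dimension. Their proof rests on a theorem of Gaudron and R\'emond, and through it on class field theory and the main theorem of complex multiplication. We give a short proof that uses none of these: complex conjugation and the Weil pairing produce scalars, and we count one orbit. We also give short proofs of their two typical boundedness theorems for elliptic curves, without the classification of subgroups of $\GL_2(\F_p)$, the isogeny theorems of Mazur, Momose and Larson--Vaintrob, or GRH.
\end{abstract}

\maketitle

\section{Introduction}

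\subsection{Notation and terminology}
\noindent
Number fields are taken inside $\OQ \subset \C$. We put $\gal_F \coloneqq \Gal(\OQ/F)$, and we write $\iota \in \gal_\Q$ for complex conjugation and $\chi\colon \gal_\Q \to \widehat{\Z}^\times$ for the cyclotomic character. The letter $p$ always denotes a prime.

For an abelian variety $A$ over a number field, $\End A$ is the ring of endomorphisms over $\OQ$. We call $A$ a \textbf{CM abelian variety} if $\End A \otimes \Q$ has an \'etale subalgebra of degree $2\dim A$.

Let $\mathcal{F}$ be a family of abelian varieties, each given over some number field. Following \cite{CMP18}, torsion is \textbf{typically bounded} on $\mathcal{F}$ if for each $\epsilon > 0$ one can choose $B$ so that
\[ \{ [F:\Q] \mid A_{/F} \in \mathcal{F}, \ \# A(F)[\tors] \geq B \} \subset \Z^+ \]
has upper density at most $\epsilon$. This property passes to finite unions of families.

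\subsection{Typical boundedness: main results}
\noindent
Our main purpose is to give a simple proof of the following theorem. The case $g = 1$ is due to Bourdon, Clark and Pollack \cite{BCP17}.

\begin{thm}[Clark--Milosevic--Pollack {\cite[Thm. 1.6]{CMP18}}]
\label{CMTHM}
Let $g \in \Z^+$. Torsion is typically bounded on the family $\mathcal{A}_{\CM}(g)$ of $g$-dimensional CM abelian varieties over arbitrary number fields.
\end{thm}

\noindent
We also reprove the other two boundedness theorems of \cite{CMP18}. Let $\SI(d_0)$ be the hypothesis that $X_0(p)$ has a noncuspidal, non-CM point of degree $d_0$ for only finitely many $p$.

\begin{thm}
\label{ECTHM}
Torsion is typically bounded on each of the following families of elliptic curves $E$ over arbitrary number fields:
\begin{itemize}
\item[a)] those with $j(E) \in F_0$, where $F_0$ is any fixed number field;
\item[b)] those with $[\Q(j(E)):\Q] = d_0$, where $d_0 \in \Z^+$ is such that $\SI(d_0)$ holds.
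\end{itemize}
\end{thm}

\noindent
Part b) is \cite[Thm. 1.10]{CMP18}. Part a) is \cite[Thm. 1.8]{CMP18} in the stronger form due to Genao \cite[Thm. 1]{Genao22}, who removed both GRH and a restriction on $F_0$. If one quotes in addition a bound of Banwait and Derickx \cite{BD}, our argument gives a further statement, which we have not seen recorded.

\begin{thm}
\label{EXTRATHM}
The conclusion of Theorem \ref{ECTHM}b) holds for every $d_0 \in \Z^+$, without assuming $\SI(d_0)$.
\end{thm}

\subsection{Typical boundedness: old and new proofs}
\noindent
The algebraic content of Theorem \ref{CMTHM} is that an $F$-rational point of order $N$ forces
\begin{equation}
\label{DIVEQ}
\varphi(N) \mid c(g) [F:\Q].
\end{equation}
In \cite{CMP18} this is deduced from a theorem of Gaudron and R\'emond \cite{GR18}, which refines work of Silverberg \cite{Silverberg88} and is proved with class field theory and the main theorem of complex multiplication. The related result of Eckstein \cite{Eckstein05} on scalars in the Galois image of a CM abelian variety also comes from class field theory.

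We prove \eqref{DIVEQ} directly, and in fact recover the Gaudron--R\'emond divisibility with its exact constant. A CM abelian variety has an antiholomorphic self-isogeny. Conjugation by it turns a Galois symmetry $s$ of the torsion into $\overline{s}$, and the Weil pairing says that $s\overline{s}$ is the cyclotomic character. This gives many scalars, and scalars act freely on points of order $N$. No reflex field, reciprocity law or reduction modulo a prime enters. From the theory of complex multiplication we need only the description of $A(\C)$ as a complex torus.

The ingredients have precedents. Comparing $A$ with its conjugates through isogenies is the first step in the usual proof of the main theorem of complex multiplication \cite[\S 3]{Milne07}. Bourdon, Clark and Stankewicz \cite{BCS17} used real lattices in place of that theorem to get a divisibility like \eqref{DIVEQ} for CM elliptic curves over \emph{real} number fields. Multiplying an element of a Cartan subgroup by its conjugate to get a scalar is a familiar device in $\GL_2(\F_p)$, used for instance in \cite[\S 4.2]{CMP18}.

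For Theorem \ref{ECTHM}, the proof in \cite{CMP18} runs through the five cases of Dickson's classification, quoting results of Lozano-Robledo and Etropolski and the isogeny theorems of \cite{Mazur78, Momose95, LV14}. Genao keeps that analysis and adds a study of the exceptional isogeny characters in \cite{LV14}. We have two cases. The irreducible case needs only Klein's count of fixed points, known from the theory of finite rotation groups. The reducible case is a stripped-down form of the classical study of the ramification of isogeny characters \cite{Serre72, Mazur78, Momose95}.

We retain two inputs of the earlier proofs. One is the Erd\H{o}s--Wagstaff theorem on shifted prime divisors. The other, for elliptic curves only, is Merel's theorem. Remark \ref{INPUTREMARK} explains why results of these kinds cannot be avoided.

\subsection{The plan of the paper}
\noindent
In \S 2 we describe the degrees to be discarded. In \S 3.1 we prove Theorem \ref{CMTHM}, and in \S 3.2 we prove Theorems \ref{ECTHM} and \ref{EXTRATHM}.

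\section{A set of typical degrees}
\noindent
Let $y \geq 2$ be an integer. Call $n \in \Z^+$ \textbf{$y$-typical} if $p - 1 \nmid n$ for all $p > y$ and $p^y \nmid n$ for all $p$. Conditions of this kind were introduced for the present purpose in \cite{BCP17}.

\begin{lemma}
\label{DENSITYLEMMA}
Fix $c \in \Z^+$. The upper density of the set of $d \in \Z^+$ for which $cd$ is not $y$-typical tends to $0$ as $y \to \infty$.
\end{lemma}
\begin{proof}
By Erd\H{o}s--Wagstaff \cite[Thm. 2]{EW80}, the upper density of the integers having a divisor $p-1$ with $p > y$ tends to $0$ as $y \to \infty$. The integers divisible by some $p^y$ have upper density at most $\sum_p p^{-y}$, which also tends to $0$. Passing from a set $S$ to $\{d \mid cd \in S\}$ multiplies the upper density by at most $c$.
\end{proof}

\section{The proofs of Theorems \ref{CMTHM}, \ref{ECTHM} and \ref{EXTRATHM}}

\subsection{The proof of Theorem \ref{CMTHM}}
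\noindent
Let $A_{/F}$ be a CM abelian variety of dimension $g$. We use its standard analytic description; see \cite[\S\S 5--6]{Shimura98} or \cite[\S\S 1.2--1.3]{Milne07}. There are a product of CM fields $K \subset \End A \otimes \Q$ of degree $2g$ and a lattice $\Lambda \subset K$ such that
\[ A(\C) = (K \otimes \R)/\Lambda, \]
with $K$ acting by multiplication. The complex structure comes from an isomorphism of $\R$-algebras $K \otimes \R \cong \C^g$, under which the involution $x \mapsto \overline{x}$ of $K$ is complex conjugation in each coordinate. Some polarization of $A$ has Riemann form $\psi(x,x') = \Tr_{K/\Q}(\xi x \overline{x'})$ with $\xi \in K^\times$.

Put $\widehat{K} \coloneqq K \otimes \widehat{\Z}$. Endomorphisms of the group $A(\OQ)[\tors] = K/\Lambda$ are the same as endomorphisms of the Tate module $T \coloneqq \Lambda \otimes \widehat{\Z} \subset \widehat{K}$. Let $C$ be the group of automorphisms of $T$ that commute with $\End A$. Each of them extends $\widehat{K}$-linearly to $T \otimes \Q = \widehat{K}$, so
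\[ \widehat{\Z}^\times \subset C \subset \widehat{K}^\times. \]

For $\sigma \in \gal_\Q$, a \textbf{$\sigma$-isogeny} is a map $f \circ \sigma\colon A(\OQ) \to A(\OQ)$, where $f\colon \sigma A \to A$ is an isogeny over $\OQ$. The composite of a $\sigma$-isogeny and a $\tau$-isogeny is a $\sigma\tau$-isogeny. If a $\sigma$-isogeny is injective on torsion, then $f$ is an isomorphism and the inverse map is a $\sigma^{-1}$-isogeny.

\begin{thm}
\label{ORBITTHM}
Suppose that all endomorphisms of $A$ are defined over $F$, and let $\mu$ count the roots of unity in the center of $\End A$. If $P \in A(F)$ has order $N$, then $\varphi(N) \mid \mu [F:\Q]$.
\end{thm}
\begin{proof}
Consider the group
\[ \Gamma \coloneqq \{ (\sigma,s) \in \gal_\Q \times C \mid s \text{ is induced by a $\sigma$-isogeny and } s\overline{s} = \chi(\sigma) \}. \]
It acts on torsion points through $s$. Let $H$ be its projection to $\gal_\Q$. We will find a multiple and a divisor of the size of the orbit $\Gamma P$.

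\medskip\noindent
Step 1: We show that $\# \Gamma P \mid \mu [H:\gal_F]$. Each $\tau \in \gal_F$ is itself a $\tau$-isogeny, and it acts on $T$ by some $\rho(\tau) \in C$. Our polarization differs from an $F$-rational one by an element of $\End A \otimes \Q$, so it is $F$-rational. Galois equivariance of its Weil pairing gives $\psi(\rho(\tau)x,\rho(\tau)x') = \chi(\tau)\psi(x,x')$ on $T$, that is, $\rho(\tau)\overline{\rho(\tau)} = \chi(\tau)$. Hence the graph of $\rho$ is a subgroup of $\Gamma$, and it fixes $P$.

If $(1,s) \in \Gamma$, then $s$ lies in the center of $\End A$. So $s$ is an integral element of $K$ with $s\overline{s} = 1$, and by Kronecker's theorem it is a root of unity. Thus the kernel of $\Gamma \to H$ has order dividing $\mu$, and the index of the graph of $\rho$ in $\Gamma$ divides $\mu[H:\gal_F]$.

\medskip\noindent
Step 2: We show that for each $\sigma \in H$, some element of $\Gamma$ acts as the scalar $\chi(\sigma)$. Choose $n \in \Z^+$ with $n\overline{\Lambda} \subset \Lambda$. Then $\theta(x) \coloneqq n\overline{x}$ defines an antiholomorphic endomorphism of $A(\C)$ with finite kernel. The map $\theta \circ \iota\colon (\iota A)(\C) \to A(\C)$ is holomorphic, so it is an isogeny, and it is defined over $\OQ$ because $A$ and $\iota A$ are. In other words, $\theta$ is an $\iota$-isogeny.

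Let $(\sigma,s) \in \Gamma$, and let $\gamma$ be a $\sigma$-isogeny inducing $s$. The $(\sigma\iota)^2$-isogeny $(\gamma\theta)^2$ acts on $T$ by
\[ x \longmapsto sn\,\overline{sn\overline{x}} = n^2 s\overline{s}\, x = n^2 \chi(\sigma) x. \]
It therefore kills $A[n^2]$, so it is $n^2$ times a $(\sigma\iota)^2$-isogeny inducing $\chi(\sigma)$. Since $\chi(\sigma)\overline{\chi(\sigma)} = \chi(\sigma)^2 = \chi((\sigma\iota)^2)$, we have $((\sigma\iota)^2,\chi(\sigma)) \in \Gamma$.

\medskip\noindent
Step 3: Let $U$ be the image of $\chi(H)$ in $(\Z/N\Z)^\times$. By Step 2, multiplication by $U$ preserves $\Gamma P$. This action is free, as all points of $\Gamma P$ have order $N$, so $\# U \mid \# \Gamma P$. Since $\chi$ is surjective, the index of $U$ divides $[\gal_\Q:H]$. Therefore
\[ \varphi(N) \ \bigm| \ [\gal_\Q:H] \cdot \# \Gamma P \ \bigm| \ [\gal_\Q:H] \cdot \mu [H:\gal_F] = \mu[F:\Q]. \qedhere \]
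\end{proof}

\begin{cor}
\label{CMCOR}
Put $c(g) \coloneqq (\# \GL_{2g}(\F_3))^2$. If $A_{/F} \in \mathcal{A}_{\CM}(g)$ has an $F$-rational point of order $N$, then $\varphi(N) \mid c(g)[F:\Q]$.
\end{cor}
\begin{proof}
We use Minkowski's lemma that reduction modulo $3$ is injective on finite subgroups of $\GL_r(\Z)$. Applied to $\Lambda$, it gives $\mu \mid \#\GL_{2g}(\F_3)$. The degree of $F' \coloneqq F(A[3])$ over $F$ also divides $\#\GL_{2g}(\F_3)$. The group $\gal_{F'}$ acts on $\End A$ through a finite quotient, and it acts trivially on $\End A/3\End A \subset \End(A[3])$. By Minkowski's lemma it acts trivially on $\End A$. Now apply Theorem \ref{ORBITTHM} over $F'$.
\end{proof}

\noindent
To finish, let $A_{/F} \in \mathcal{A}_{\CM}(g)$ and suppose that $c(g)[F:\Q]$ is $y$-typical. If $A(F)$ has a point of order $p^a > 1$, then $p^{a-1}(p-1) \mid c(g)[F:\Q]$, so $p \leq y$ and $a \leq y$. Hence $(y!)^y$ kills $A(F)[\tors]$, and $\# A(F)[\tors] \leq (y!)^{2gy}$. By Lemma \ref{DENSITYLEMMA}, this proves Theorem \ref{CMTHM}. \qed

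\begin{remark}
Gaudron and R\'emond have $\frac{\mu}{2}$ in place of $\mu$ in Theorem \ref{ORBITTHM}. We did not need the factor $2$, but the proof supplies it. An $\iota$-isogeny extends continuously to $A(\C)$ and so preserves $\Lambda$. Thus $(\iota,s) \in \Gamma$ would give $s \in K$ with $s\overline{s} = -1$, which is impossible; so $\iota \notin H$. By Step 2 we have $\iota\sigma\iota \in H$ for all $\sigma \in H$, so $H' \coloneqq H \cup \iota H$ is a group containing $H$ with index $2$. As $(1,-1) \in \Gamma$ and $\chi(H') = \pm\chi(H)$, we may use $H'$ to define $U$ in Step 3. This gives $\varphi(N) \mid \frac{\mu}{2}[F:\Q]$.
\end{remark}

\subsection{The proofs of Theorems \ref{ECTHM} and \ref{EXTRATHM}}
\noindent
We begin with another orbit count.

\begin{lemma}
\label{IRREDLEMMA}
If $G \subset \GL_2(\F_p)$ is a subgroup that stabilizes no line of $\F_p^2$, then $\# \det G \mid 6 \cdot \# GP$ for every nonzero $P \in \F_p^2$.
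\end{lemma}
\begin{proof}
If $p \mid \# G$, then $G$ contains a transvection and a conjugate of it with a different fixed line. These generate $\SL_2(\F_p)$, so $\# GP = p^2-1$ and we are done. If the stabilizer $G_P$ has order at most $3$, then $\#\det G \mid \# G \mid 6 \cdot \# GP$. So assume that $p \nmid \# G$ and $\# G_P \geq 4$.

Let $B \subset G$ be the stabilizer of the line $L \coloneqq \langle P \rangle$. By Maschke's theorem, $B$ stabilizes a second line $L'$. We claim that $L' \in GL$. Let $\overline{G} \subset \PGL_2(\F_p)$ be the image of $G$, of order $n$. Each nontrivial element of $\overline{G}$ has exactly two fixed points in $\PP^1(\overline{\F}_p)$. Counting pairs of such an element and a fixed point, and dividing by $n$, gives
\[ \sum_i \left(1 - \frac{1}{n_i}\right) = 2 - \frac{2}{n}, \]
where $i$ runs over the orbits with nontrivial stabilizers and $n_i$ is the order of a stabilizer. The group $G_P$ injects into $\overline{G}$ and stabilizes $L$ and $L'$. If these lay in different orbits, numbered $1$ and $2$, each would contribute at least $\frac34$ to the sum. That leaves no room for a third term, which would be at least $\frac12$. So $\frac{1}{n_1} + \frac{1}{n_2} = \frac{2}{n}$, whence $n_1 = n$ and $G$ stabilizes $L$. This contradiction proves the claim.

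Write $L' = hL$ with $h \in G$. Then $B \subset hBh^{-1}$, so $h$ normalizes $B$. Hence the characters of $B$ on $L$ and on $L'$ have the same image $V \subset \F_p^\times$, and $\det B \subset V$. It follows that $\# \det G$ divides $[G:B] \cdot \# V = \# GP$.
\end{proof}

\noindent
Put $m \coloneqq \# \GL_2(\Z/15\Z)$.

\begin{prop}
\label{ECPROP}
Let $E$ be an elliptic curve over a number field $k$ of degree $d_0$, and let $P \in E(\OQ)$ have order $p$. At least one of the following holds:
\begin{itemize}
\item[(i)] We have $p-1 \mid (md_0)!\,[k(P):\Q]$.
\item[(ii)] The curve $E$ has a $k$-rational $p$-isogeny. Moreover, there is an elliptic curve $E'_{/k}$ with a point $P'$ of order $p$ such that $k(P')/k$ is cyclic and $k'(P')/k'$ is unramified at all finite places, where $k' \coloneqq k(E'[15])$.
\end{itemize}
\end{prop}
\begin{proof}
Case 1: Suppose that $\gal_k$ stabilizes no line of $E[p]$. Its determinant on $E[p]$ is $\chi$ modulo $p$, whose image has index dividing $d_0$ in $\F_p^\times$. Lemma \ref{IRREDLEMMA} gives $p-1 \mid 6d_0[k(P):k] = 6[k(P):\Q]$, so (i) holds.

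\medskip\noindent
Case 2: Suppose that $\gal_k$ stabilizes a line $L \subset E[p]$. If $P \in L$, put $(E',P') \coloneqq (E,P)$. Otherwise put $E' \coloneqq E/L$ and let $P'$ be the image of $P$. In both cases $\langle P' \rangle$ is $\gal_k$-stable and $k(P') \subset k(P)$. So $k(P')/k$ is cyclic, and its degree $D$ divides both $p-1$ and $[k(P):\Q]$.

Assume that (ii) fails, so that $k'(P')/k'$ is ramified at some finite place of $k'(P')$, with normalized valuation $w$. Choose $\sigma$ in an inertia subgroup $I \subset \gal_{k'}$ at this place with $Q \coloneqq \sigma P' - P' \neq 0$. Then $Q$ generates $\langle P' \rangle$. We claim that $w(p) \geq p-1$. By Raynaud's criterion \cite[Prop. 4.7]{SGA7}, an elliptic curve with rational $r$-torsion, $r \geq 3$, is semistable at the places prime to $r$. So $E'_{/k'}$ is semistable everywhere.
\begin{itemize}
\item If the reduction is good, then $Q$ reduces to the origin. But a point of order $p$ has $w$-integral coordinates unless $w(p) \geq p-1$ \cite[Thm. VII.3.4]{Silverman09}.
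\item If the reduction is multiplicative, Tate's uniformization exhibits the $I$-module $E'[p]$ as an extension of a trivial module by $\mu_p$. So $Q \in \mu_p$, and $\langle P' \rangle \cong \mu_p$ as $I$-modules. Since $I$ acts nontrivially, $w$ lies over $p$. Also $w(p)$ is the absolute ramification index of a place of $k'(\mu_p)$ over $p$, hence is at least $p-1$.
\end{itemize}
Thus $p-1 \leq [k'(P'):\Q] \leq md_0D$. The integer $(p-1)/D$ therefore divides $(md_0)!$, and (i) holds.
\end{proof}

\noindent
We now prove Theorems \ref{ECTHM} and \ref{EXTRATHM} together. We use Merel's theorem \cite{Merel96}: the torsion subgroup of an elliptic curve over a number field has order bounded in terms of the degree of the field.

By Theorem \ref{CMTHM} it is enough to treat non-CM members $E_{/F}$ of the given family. Put $k \coloneqq \Q(j(E))$, a field of bounded degree, and choose $(E_0)_{/k}$ with the same $j$-invariant as $E$. Then $E$ and $E_0$ become isomorphic over a field $F' \supset F$ with $[F':F] \leq 2$.

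\medskip\noindent
Step 1: Alternative (ii) of Proposition \ref{ECPROP} can hold for $E_0$ only when $p$ is bounded in terms of the family.
\begin{itemize}
\item For Theorem \ref{ECTHM}a): since $k'/k$ is Galois of degree dividing $m$, all inertia subgroups of the cyclic group $\Gal(k(P')/k)$ are killed by $m$. As $m$ is even, this includes those at the infinite places. They generate a subgroup of order at most $m$, whose fixed field lies in the Hilbert class field of $k$. So $[k(P'):k] \leq mh_k$, where $h_k$ is the class number. As $k$ is one of the finitely many subfields of $F_0$, Merel's theorem bounds $p$.
\item For Theorem \ref{ECTHM}b): the $p$-isogeny gives a noncuspidal, non-CM point of $X_0(p)$ with residue field $k$, so $\SI(d_0)$ bounds $p$.
\item For Theorem \ref{EXTRATHM}: by \cite[Cor. 1.5]{BD}, if an elliptic curve over a number field of degree $n$ acquires a point of order $p$ over an extension unramified at all primes dividing $p$, then $p$ is bounded in terms of $n$. Apply this to $E'_{/k'}$, for which $n \leq md_0$.
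\end{itemize}
Hence there is $c \in \Z^+$, a factorial depending only on the family, such that
\[ p - 1 \mid c\,[k(P):\Q] \quad \text{for all $p$ and all $P \in E_0(\OQ)$ of order $p$.} \]

\noindent
Step 2: Suppose that $2c[F:\Q]$ is $y$-typical. Let $M \coloneqq E_0(F')[\tors]$, which contains a copy of $E(F)[\tors]$, and let $N$ be its exponent. By Step 1, every prime factor of $N$ is at most $y$. So every prime factor of $\#\GL_2(\Z/N\Z)$ is at most $y+1$. Since $k(M) \subset k(E_0[N]) \cap F'$, the degree $[k(M):k]$ divides both $\#\GL_2(\Z/N\Z)$ and $2[F:\Q]$. It therefore divides $((y+1)!)^y$. Merel's theorem, applied over $k(M)$, now bounds $\# M$ in terms of $y$ and the family. Lemma \ref{DENSITYLEMMA} completes the proofs. \qed

\begin{remark}
\label{INPUTREMARK}
If $p \equiv 1 \pmod 4$, the curve $Y^2 = X^3 - X$ has a $p$-isogeny over $\Q(i)$. So it has a point of order $p$ over some number field of degree $2d$ whenever $p - 1 \mid d$. Thus Theorem \ref{CMTHM} for $g = 1$ already implies the Erd\H{o}s--Wagstaff theorem for these primes. Likewise Theorem \ref{ECTHM}a) implies that the torsion of elliptic curves over $F_0$ is uniformly bounded, since otherwise torsion would be unbounded in every degree divisible by $[F_0:\Q]$.
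\end{remark}

\end{document}
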